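# Rigorous stability criteria for nonlinear Schrödinger solitons under spatiotemporal forcing, and counterexamples to the slope criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons of the cubic NLS equation driven by a force $a\exp[iK(t)x]$. Mertens, Quintero, Barashenkov and Bishop conjectured that such a soliton is unstable whenever its collective coordinate curve $p(v)$ has a section of negative slope. We disprove this conjecture and prove two criteria for the full equation. For periodic $K(t)$ with weak driving and damping, the stability of a phase-locked soliton is decided, apart from degenerate and resonant cases, by an explicit $2\times2$ matrix. In the stable case the collective coordinate equations hold up to $O(a^2)$ for all time. For harmonic $K(t)$ we obtain solitons that keep their shape forever, although $p(v)$ has a negative-slope section in every period. For constant $K$ and no damping we prove an energy-barrier criterion which excludes decay and needs no expansion in $a$. It reproduces the reported critical amplitudes to about 1%. For solitons placed on their background it also gives counterexamples to both the slope and the phase-portrait criterion.

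## I. Introduction

The externally driven NLS equation

$$iu_t+u_{xx}+2|u|^2u+\delta u=f(x,t)-i\beta u \tag{1}$$

models optical cavities, Josephson junctions and driven plasmas. Mertens, Quintero, Barashenkov and Bishop [1], refining Ref. [2], took $f=ae^{iK(t)x}$ and initial data

$$\phi_\lambda=2i\eta\,\mathrm{sech}[2\eta(x-q)]\,e^{i[p(x-q)-\Phi]},\qquad \lambda=(\eta,p,q,\Phi). \tag{2}$$

They solved collective coordinate (CC) equations for $\lambda(t)$ and plotted $p$ against $v=\dot q$. Their *slope criterion* asserts that a section with $dp/dv<0$ is sufficient for instability, which in their simulations ended in the decay of the soliton. It was proposed for constant, harmonic and biharmonic $K$, with or without damping. For constant $K$ and $\beta=0$ they also conjectured that negative rotation in a phase portrait implies instability.

The slope criterion has since been applied to other equations [3–5]. Barashenkov and Zemlyanaya [6] computed travelling solitons and their linear stability numerically, and noted that the criterion lacked a proof.

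The closest rigorous results are those of Bengel [7] and of Bengel and de Rijk [8], for weak damping and a force that is stationary in a moving frame. In Ref. [8] the stability of stationary pulses is decided by a $2\times2$ matrix, and our matrix is its time-averaged counterpart. These results cannot test the slope criterion, because the curve $p(v)$ of a stationary pulse is a point. They also concern sufficiently small $H^1$ perturbations of an exact pulse, whereas the data (2) differ from such a pulse by a nondecaying background.

This paper has three aims. The first is a criterion for constant $K$ and $\beta=0$ (Section III), based on the potential-well idea of Payne and Sattinger [9]. The second is to justify the CC equations for all time when $K$ is periodic and $\beta>0$, and to deduce a stability criterion with a quantitative basin (Section IV). The third is to refute the slope criterion with exactly the force and initial data of Ref. [1] (Section V). All decimal values that we derive are evaluations of closed formulas.

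## II. Collective coordinate theory

With $N=4\eta$ and $P=4\eta p$, the CC equations of Ref. [1] are

$$\dot\Phi=H_N,\quad \dot q=H_P,\quad \dot N=-H_\Phi-2\beta N,\quad \dot P=-H_q-2\beta P, \tag{3}$$

$$H=\frac{P^2}{N}-\frac{N^3}{12}-\delta N+2\,\mathrm{Re}\int\bar f\phi_\lambda\,dx .$$

They are the projection of Eq. (1) onto the tangent vectors $\partial_j\phi_\lambda=\partial\phi_\lambda/\partial\lambda_j$ with respect to the form $\Omega(g,h)=\mathrm{Im}\int\bar gh\,dx$. This form is nondegenerate on the tangent space, since $\Omega(\phi_\lambda,d\phi_\lambda)=-N\,d\Phi-P\,dq$.

For $f=ae^{iKx}$, set $A=\pi(K-p)/N$ and $B=\Phi+Kq$. The last term of $H$ is then $2\pi a\,\mathrm{sech}A\sin B$, and

$$\dot p=-2aA\,\mathrm{sech}A\cos B,\qquad v=2p+\frac{2\pi^2a}{N^2}\,\mathrm{sech}A\tanh A\sin B. \tag{4}$$

Suppose that $K$ is constant and $\beta=0$, and put $\mu=K^2-\delta$, $\kappa=p-K$. Then $\mathcal P=N\kappa$ and $h(N)+2\pi a\,\mathrm{sech}A\sin B$ are conserved (cf. [10]), where

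$$h(N)=\mathcal P^2/N+\mu N-N^3/12,\qquad D:=h'(N)=\mu-\kappa^2-4\eta^2 .$$

Eliminating $\sin B$ from (4) makes $v$ a function of $N$. Using $A=-\pi\mathcal P/N^2$ and $dp/dN=A/\pi$, we find for $\mathcal P\ne0$

$$\frac{dv}{dp}=2-\frac{\pi^2D}{N^2}\frac{\tanh A}{A}-\frac{4\pi^3a}{N^3}\,\mathrm{sech}A\Big(\frac{\tanh A}{A}+\mathrm{sech}^2A\Big)\sin B. \tag{5}$$

## III. Constant $K$, no damping

Assume $\mu>0$ and $0<a<(2\mu^3/27)^{1/2}$. Let $\sigma\in(0,\sqrt{\mu/6})$ solve $\sigma(\mu-2\sigma^2)=a$, and put $m=\mu-2\sigma^2$. We separate the background by writing

$$u=e^{iKx}[w(X,t)-\sigma],\qquad X=x-2Kt .$$

The equation for $w$ is locally well posed in $H^1(\mathbb R)$, and a solution continues as long as $\|w\|_\infty$ stays bounded. It conserves

$$E=\int\big[|w_X|^2+m|w|^2-(|w|^2-2\sigma\,\mathrm{Re}\,w)^2\big]dX,\qquad \mathcal P=\mathrm{Im}\int\bar ww_X\,dX .$$

For real $\xi$ with $m_\xi:=m-\xi^2>4\sigma^2$, define $\rho_\xi=\sqrt{m_\xi}-2\sigma$ and

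$$E_\xi=\tfrac43(m_\xi+2\sigma^2)\sqrt{m_\xi-4\sigma^2}-4\sigma m_\xi\arccos\frac{2\sigma}{\sqrt{m_\xi}} .$$

**Theorem 1.** *If $E-2\xi\mathcal P<E_\xi$, then $\|w(t)\|_\infty-\rho_\xi$ keeps a strict sign throughout the existence of the solution. In particular, a pulse that starts above $\rho_\xi$ never decays.*

*Proof.* Put $y=|w|$. Since $|w_X-i\xi w|\ge|y_X|$,

$$E-2\xi\mathcal P\ge\int\Big(y_X^2+y^2\big[m_\xi-(y+2\sigma)^2\big]\Big)dX .$$

Suppose that $\max y=\rho_\xi$ at some time. Then the square bracket is nonnegative, and $y$ runs from $0$ to $\rho_\xi$ and back. The arithmetic–geometric mean inequality gives

$$E-2\xi\mathcal P\ge4\int_0^{\rho_\xi}y\sqrt{m_\xi-(y+2\sigma)^2}\,dy=E_\xi,$$

a contradiction. The claim follows because $\|w(t)\|_\infty$ is continuous. ∎

For $\xi=0$ the bound is attained by the unstable static soliton of Ref. [11], so $E_0$ is the exact height of the barrier.

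We apply the theorem to *dressed* data $u(0)=\phi_{\lambda_0}-\sigma e^{iKx}$, that is, to the soliton (2) placed on its background.

**The critical amplitudes.** Reference [1] uses $a=0.05$, $K=0.1$, $\delta=-1$. These values give $\sigma=0.04975$, $m=1.00505$, $\rho_0=0.9030$ and $E_0=1.0491$. If $p_0=q_0=\Phi_0=0$, then $\mathrm{Re}\,w$ is odd, so

$$E\le(m+K^2)N-N^3/12 .$$

The right side is below $E_0$ for $\eta_0\ge0.691$ and for $\eta_0\le0.290$. In the first range the soliton never decays. In the second its peak never reaches $\rho_0$. The critical values found in Ref. [1] are $0.684$ and $0.288$.

**Failure of the slope criterion.** Keep these parameters and take $\eta_0=0.49$, $q_0=0$, $\Phi_0=-\pi/2$, $p_0=K$. Then $w(0)=-0.98\,\mathrm{sech}(0.98X)$, and

$$E=(m-4\sigma^2)N-N^3/12-\pi\sigma N^2/2=1.023<E_0 .$$

The peak therefore stays above $0.90$.

On the CC orbit, $h(N)=h(1.96)-2\pi a(1+\sin B)$. Hence $N\le1.96$ and $\dot B=D>0$. When $B$ reaches $\pi/2$ we have $h(N)=0.724<h(1)$, so $N<1$ and the right side of (5) is negative.

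By continuity, both conclusions hold for all $p_0\neq K$ close to $K$. These dressed solitons have a negative-slope section and never decay.

**Weak driving.** Fix $\alpha=2\eta_0$ and $\kappa=p_0-K$, and let $a\to0$. With $\rho=\sqrt{\mu-\xi^2}$, the limits of $E-2\xi\mathcal P$ and $E_\xi$ are $2\alpha[\rho^2+(\kappa-\xi)^2]-\frac23\alpha^3$ and $\frac43\rho^3$. So for small $a$ the peak stays above $\rho-o(1)$, whatever the initial phase, provided that

$$0<\rho<\alpha,\qquad 3\alpha(\kappa-\xi)^2<(\alpha-\rho)^2(\alpha+2\rho). \tag{6}$$

Along the CC orbit $N$ varies by $o(1)$, and $\dot B=D+O(a)$. The polar angle in the phase portrait of Ref. [1] equals $-B$ plus a periodic function. The portrait thus winds positively if $D<0$ and negatively if $D>0$. Three consequences follow.

1. If $D<0$ and $\kappa^2<\mu$, then (6) holds with $\xi=\kappa$. In this range positive rotation does exclude decay.

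2. Negative rotation does not imply decay. At a point with $D=0$, take $\xi$ of the same sign as $\kappa$, so that $\xi-\kappa=(\alpha^2-\rho^2)/(\xi+\kappa)$. If $|\kappa|>\alpha$, then (6) holds for all $\rho$ slightly below $\alpha$. It persists at nearby points with $D>0$. Hence there is an open set of negatively rotating solitons whose peaks never fall below 99% of their initial height.

3. For $\kappa\ne0$, condition (6) forces a positive slope. It gives $|\xi-\kappa|<\min(\alpha/\sqrt3,\ \alpha-\rho)$, so
$$D=2\kappa(\xi-\kappa)+(\xi-\kappa)^2-(\alpha^2-\rho^2)<2|\kappa|\alpha/\sqrt3 .$$
By (5), $dv/dp\ge2-\pi/\sqrt3-o(1)>0$. For weak driving, a negative slope can therefore occur only where (6) offers no protection. This partly explains the empirical success of the criterion.

## IV. Periodic $K(t)$ with damping

### A. The criterion

Let

$$f=\varepsilon\sum_jc_je^{iK_j(t)x},\qquad\beta=\varepsilon b,\quad b>0 .$$

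The sum is finite, and each $K_j$ is real, smooth and of period $T=2\pi/\omega$. We assume that $K_j^2$ has only nondegenerate critical points, as is the case for the harmonic and biharmonic forces of Ref. [1]. We also assume

$$\delta\notin\omega\mathbb Z,\qquad\delta-K_j(t)^2\notin\omega\mathbb Z\quad\text{for all }j,t. \tag{7}$$

All parameters except $\varepsilon$ are fixed.

Choose an integer $n$ with $n\omega>\delta$. A soliton at rest with $4\eta^2=n\omega-\delta$ is in resonance with the $n$th harmonic of the force. By rescaling $x,t,u$ we may assume $n\omega-\delta=1$. Removing the factor $e^{in\omega t}$ from $u$ replaces $\Phi$ by $\theta=\Phi+n\omega t$ and gives

$$u_t=i[u_{xx}-u+\mathcal N(u)]-\beta u-i\varepsilon F, \tag{8}$$

where $\mathcal N(u)=2|u|^2u$ and $F=e^{-in\omega t}\sum_jc_je^{iK_jx}$. From now on $\lambda=(\eta,p,q,\theta)$.

Let $F_0(x)$ be the time average of $F$, and define

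$$V(\theta,q)=4b\theta+2\,\mathrm{Re}\int ie^{-i\theta}\,\overline{F_0(x)}\,\mathrm{sech}(x-q)\,dx .$$

At a critical point $(\theta_*,q_*)$ of $V$, put

$$\mathsf M=\begin{pmatrix}-V_{\theta\theta}&-V_{\theta q}\\ V_{\theta q}&V_{qq}\end{pmatrix},\qquad d(\lambda)=|\theta-\theta_*|+|q-q_*|+\frac{|\eta-\frac12|+|p|}{\sqrt\varepsilon}.$$

**Theorem 2.** *(i) Suppose that $\mathsf M$ has eigenvalues $0<\gamma_1<\gamma_2$ with $\gamma_2\ne4\gamma_1$. There are $c,C>0$ such that the following holds for all small $\varepsilon$. If*

$$d(\lambda_0)\le c\varepsilon^{1/4},\qquad\|u(0)-\phi_{\lambda_0}\|_{H^1}\le\varepsilon,$$

*then $u$ is global, and there is a path $\lambda(t)$ such that for all $t\ge0$*

$$\|u(t)-\phi_{\lambda(t)}\|_\infty\le C\sqrt\varepsilon,\qquad d(\lambda(t))\le C\big[e^{-\beta t/2}d(\lambda_0)+\sqrt\varepsilon\,\big]. \tag{9}$$

*This path solves the CC equations up to an error $C\varepsilon^2$. The exact CC orbit from $\lambda_0$ obeys the same bound on $d$ and tends to a $T$-periodic orbit.*

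*(ii) Suppose that $\mathsf M$ has an eigenvalue outside $[0,\infty)$. Then there is $d_0>0$ such that, for any $d_1>0$ and all sufficiently small $\varepsilon$, some solution with $u(0)=\phi_{\lambda_0}$ and $d(\lambda_0)<d_1$ reaches $d(\lambda(t))=d_0$.*

The difficulty is that the damping is no larger than the perturbation. A direct energy estimate bounds the radiation only by $\varepsilon/\beta=O(1)$. We gain smallness from dispersion and from the near-periodicity of the source.

Set

$$U(t)=e^{t(i\partial_x^2-i-\beta)},\qquad \mathcal IS(t)=\int_0^tU(t-s)S(s)\,ds,\qquad\|h\|_\pm=\|(1+x^2)^{\pm1}h\|_{H^1}.$$

The norm $\|\cdot\|_+$ controls the $H^1$ and $W^{1,1}$ norms. The norm $\|\cdot\|_-$ is controlled by the $H^1$ norm and also by the $W^{1,\infty}$ norm. We write $[S]_X$ for the supremum of $\|S(t)\|_X$ over an interval $[0,t_1]$. Implicit constants depend on neither $\varepsilon$ nor $t_1$. Appendix A proves

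$$[\mathcal IS]_{H^1}\lesssim\varepsilon^{-1}[S]_{H^1},\qquad[\mathcal IS]_{H^1}^2\lesssim\varepsilon^{-1}[S]_+[\mathcal IS]_-, \tag{10}$$

$$[\mathcal IS]_{W^{1,\infty}}\lesssim\varepsilon^{-1/2}[S]_{W^{1,1}},\qquad[\mathcal IS]_{H^1}\lesssim\varepsilon^{-3/4}[S]_{W^{1,1}}, \tag{11}$$

$$[\mathcal IS]_-\lesssim[S]_++\varepsilon^{-1/2}\sup_{T\le t\le t_1}\|S(t)-S(t-T)\|_+ . \tag{12}$$

### B. The background

Let $\mathcal B\subset W^{1,\infty}$ be the Banach algebra of functions $\int e^{i\xi x}\,d\mathsf m(\xi)$, with norm $\int(1+|\xi|)\,d|\mathsf m|$. On $\mathcal B$ the semigroup $U(t)$ is strongly continuous and has norm $e^{-\beta t}$.

With $\zeta_j=\beta+i+iK_j^2$, the periodic solution of $g_t=(i\partial_x^2-i-\beta)g-iF$ is

$$g_1(t)=-i\sum_jc_j\int_{t-T}^t\frac{e^{-\zeta_j(s)(t-s)}}{1-e^{-\zeta_j(s)T}}\,e^{iK_j(s)x-in\omega s}\,ds .$$

By (7), it is bounded in $\mathcal B$ uniformly in $\varepsilon$. The solution $g$ of (8) with $g(0)=0$ satisfies

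$$g=\varepsilon g_1-\varepsilon U(t)g_1(0)+g_2,\qquad g_2=\mathcal I\,i\mathcal N(g). \tag{13}$$

On a ball of radius $O(\varepsilon)$ this is a contraction, with constant $O(\varepsilon^2/\beta)$. Hence $\|g\|_{\mathcal B}\lesssim\varepsilon$ and $\|g_2\|_{\mathcal B}\lesssim\varepsilon^2$ for all $t\geq 0$.

The term $U(t)g_1(0)$ is a sum of oscillatory integrals in $s$ with phases $tK_j(s)^2$. By van der Corput's lemma, it and its $x$-derivative are $O((1+|x|)t^{-1/2})$. Thus

$$\|U(t)g_1(0)\|_-\lesssim(1+t)^{-1/2}. \tag{14}$$

The equation for $u-g$ is locally well posed in $H^1$, and its solution continues while that norm is bounded.

### C. Validity of the CC equations

As in standard modulation theory [12], write

$$u=\phi_\lambda+R,\qquad R=g+r,\qquad\Omega(\partial_j\phi_\lambda,R)=0\quad(j=1,\dots,4). \tag{15}$$

The implicit function theorem provides a $C^1$ path $\lambda(t)$ while $\|R\|_-$ is small. Initially $|\lambda(0)-\lambda_0|+\|r(0)\|_{H^1}\lesssim\varepsilon$. We write the CC equations as $\dot\lambda=X_0(\lambda)+\varepsilon X_1(\lambda,t)$.

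**Proposition 3.** *There is $C_*>1$ such that, for small $\varepsilon$, the decomposition (15) persists as long as $d(\lambda(t))\le1/C_*$. During that time*

$$\|r\|_-\le C_*\varepsilon,\qquad\|r\|_{H^1}\le C_*\sqrt\varepsilon, \tag{16}$$

*and $\dot\lambda=X_0+\varepsilon X_1+O(\varepsilon^2)$.*

*Proof.* Assume (16) on $[0,t_1]$, and let $\varepsilon\le C_*^{-12}$. We recover (16) with constants independent of $C_*$. For large $C_*$, continuity then proves the claim.

*Step 1: the parameters.* Write $\phi=\phi_\lambda$ and $\mathcal L_\lambda=i[\partial_x^2-1+\mathcal N'(\phi)]$. Let $Q=4\phi|R|^2+2\bar\phi R^2$. Then

$$R_t=(\mathcal L_\lambda-\beta)R-\varepsilon(iF+b\phi)-(\dot\lambda-X_0)\cdot\partial\phi+iQ+i\mathcal N(R).$$

The operator $\mathcal L_\lambda$ is skew with respect to $\Omega$. Differentiating the unperturbed soliton equation gives

$$\mathcal L_\lambda\partial_j\phi=X_0\cdot\partial\,\partial_j\phi+(\partial_jX_0)\cdot\partial\phi .$$

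The time derivative of the constraints in (15) therefore reads

$$\sum_l\big[\Omega(\partial_j\phi,\partial_l\phi)-\Omega(\partial_j\partial_l\phi,R)\big](\dot\lambda-X_0)_l=-\varepsilon\,\Omega(\partial_j\phi,iF+b\phi)+O(\|R\|_-^2).$$

For $R=0$ these are the CC equations. Hence

$$\dot\lambda=X_0+\varepsilon X_1+O(C_*^2\varepsilon^2),\qquad|\dot q|+|\dot\theta|\lesssim\sqrt\varepsilon/C_* . \tag{17}$$

*Step 2: the radiation.* Let $\lambda^\circ=(\frac12,0,q,\theta)$ and $\phi^\circ=\phi_{\lambda^\circ}$. Subtracting the equation for $g$ gives

$$r_t=(\mathcal L_{\lambda^\circ}-\beta)r+S_1+\dots+S_5,$$

where

$$\begin{aligned}
S_1&=\varepsilon\big[i\mathcal N'(\phi^\circ)g_1-b\phi^\circ-X_1(\lambda^\circ,t)\cdot\partial\phi_{\lambda^\circ}\big],\\
S_2&=-i\varepsilon\,\mathcal N'(\phi^\circ)U(t)g_1(0),\\
S_3&=i[\mathcal N'(\phi)-\mathcal N'(\phi^\circ)]R+i\mathcal N'(\phi^\circ)g_2+iQ-\beta(\phi-\phi^\circ)\\
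&\quad-(\dot\lambda-X_0)\cdot\partial\phi+\varepsilon X_1(\lambda^\circ,t)\cdot\partial\phi_{\lambda^\circ},\\
S_4&=i\mathcal N'(g)r,\qquad S_5=i\big(4g|r|^2+2\bar gr^2+2|r|^2r\big).
\end{aligned}$$

Every term of $S_3$ has an exponentially localized factor, and $|\lambda-\lambda^\circ|\le\sqrt\varepsilon/C_*$. So $[S_3]_+\lesssim\varepsilon^{3/2}$.

*Step 3: removing the potential.* Define

$$Zr=(1-\partial_x^2)^{-1}\big[r_{xx}+2\tanh(x-q)\,r_x+r+|\phi^\circ|^2r+(\phi^\circ)^2\bar r\big].$$

Appendix B shows that $Z\mathcal L_{\lambda^\circ}=i(\partial_x^2-1)Z$, that $\ker Z$ is the tangent space at $\lambda^\circ$, and that $Z$ has a right inverse $W$. Both $Z$ and $W$ are bounded in $H^1$, $W^{1,1}$ and $\|\cdot\|_\pm$.

Put $z=Zr$. Then $r-Wz$ is a tangent vector at $\lambda^\circ$. By (15) and the nondegeneracy of $\Omega$, its size is $O(\|z\|_-+\varepsilon)$. Hence

$$\|r\|_-\lesssim\|z\|_-+\varepsilon,\qquad\|r\|_{H^1}\lesssim\|z\|_{H^1}+\varepsilon . \tag{18}$$

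Moreover,

$$z=U(t)z(0)+\mathcal I\Big(\dot Zr+\sum_jZS_j\Big).$$

*Step 4: the estimates.* The first term is $O(\varepsilon)$ in $H^1$. We treat the others in turn.

- $ZS_1$ is $\varepsilon$ times a function of $(\theta,q,t)$ that is $T$-periodic in $t$ and Lipschitz in $(\theta,q)$ in the norm $\|\cdot\|_+$. By (17) it changes by $O(\varepsilon^{3/2})$ over a period. So (12) gives $[\mathcal IZS_1]_-\lesssim\varepsilon$, and (10) gives $[\mathcal IZS_1]_{H^1}\lesssim\sqrt\varepsilon$.

- By (14) and the free dispersive estimate, $\|\mathcal IZS_2\|_-\lesssim\varepsilon\int_0^t(t-s)^{-1/2}s^{-1/2}ds\lesssim\varepsilon$. Again (10) gives $O(\sqrt\varepsilon)$ in $H^1$.

- The coefficients in $\dot Z$ are localized, so (16) and (17) give $[\dot Zr+ZS_3]_+\lesssim\varepsilon^{3/2}$. By (11), this contributes $O(\varepsilon)$ to $\|z\|_-$ and $O(\varepsilon^{3/4})$ to $\|z\|_{H^1}$.

- We have $[S_4]_{H^1}\lesssim C_*\varepsilon^{5/2}$. By (10), this contributes $O(\varepsilon)$ to both norms.

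- We have $[S_5]_{W^{1,1}}\lesssim\varepsilon[r]_{H^1}^2+[r]_{H^1}^3$. By (11), this contributes $O(C_*^3\varepsilon^{3/4})=O(\sqrt\varepsilon)$ to $\|z\|_{H^1}$.

Thus $[r]_{H^1}\lesssim\sqrt\varepsilon$, with a constant independent of $C_*$. Using this improved bound in $S_5$ gives $[S_5]_{W^{1,1}}\lesssim\varepsilon^{3/2}$, so by (11) its contribution to $\|z\|_-$ is $O(\varepsilon)$. Now (18) gives $[r]_-\lesssim\varepsilon$. ∎

### D. Proof of Theorem 2

Put $\nu=\sqrt\varepsilon$, $N=2-\nu y_1$, $P=\nu y_2$ and $Y=(\theta-\theta_*,q-q_*,y_1,y_2)$. Then $|Y|$ is comparable to $d$. The CC equations become $\dot Y=\nu\,\mathcal G(Y,t,\nu)$, with $\mathcal G$ smooth and $T$-periodic in $t$. Their period map is

$$\Pi(Y)=Y+\nu T\,\mathcal H(Y,\nu).$$

Here $\mathcal H$ is smooth, and $\mathcal H(\cdot,0)$ is the averaged vector field

$$\theta'=y_1,\quad q'=y_2,\quad y_1'=V_\theta,\quad y_2'=-V_q . \tag{19}$$

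Its eigenvalues at $Y=0$ are $\pm\sqrt{-\gamma_j}$, where $\gamma_j$ are the eigenvalues of $\mathsf M$. By Proposition 3, the values $Y_l=Y(lT)$ for the full equation satisfy

$$Y_{l+1}=\Pi(Y_l)+O(\nu^3) \tag{20}$$

while $d\le1/C_*$. Between these times $Y$ changes by $O(\nu)$.

*(i)* By the implicit function theorem, $\Pi$ has a fixed point $Y_\nu=O(\nu)$. Its multipliers are $\Lambda=1\pm i\nu T\sqrt{\gamma_j}+O(\nu^2)$.

The flow (3) multiplies $dN\wedge d\theta+dP\wedge dq$ by $e^{-2\beta t}$. Therefore $e^{-2\beta T}/\bar\Lambda$ is a multiplier whenever $\Lambda$ is. It lies within $O(\nu^2)$ of $\Lambda$, while distinct multipliers are separated by order $\nu$. The two must coincide, so $|\Lambda|=e^{-\beta T}$ exactly.

The eigenbasis is uniformly well conditioned, because $D_Y\mathcal H(0,0)$ has simple spectrum. In this basis the nonlinear terms of $\Pi$ have coefficients $O(\nu)$. Since $\gamma_2\ne4\gamma_1$, every divisor $\Lambda_i\Lambda_j-\Lambda_k$ has modulus at least a constant times $\nu$. A quadratic change of variables with bounded coefficients therefore removes the quadratic terms. In the new variable $\tilde Y$, centred at $Y_\nu$, Eq. (20) gives

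$$|\tilde Y_{l+1}|\le\big(e^{-bT\nu^2}+C\nu|\tilde Y_l|^2\big)|\tilde Y_l|+C\nu^3 .$$

If $|\tilde Y_l|^2$ is below a small multiple of $\nu$, the bracket is at most $e^{-\beta T/2}$. For small $c$, induction gives

$$|\tilde Y_l|\le e^{-\beta lT/2}|\tilde Y_0|+C'\nu\qquad\text{for all }l .$$

Hence $d\le1/C_*$ never fails, and (9) follows from Proposition 3. For the exact CC orbit the term $C\nu^3$ is absent, so $\tilde Y_l\to0$.

*(ii)* The equilibrium of (19) has an eigenvalue with positive real part and is therefore unstable. For some $d_0<1/(3C_*)$, there are orbits starting arbitrarily close to it that reach distance $2d_0$ in finite time. Equation (20) is an Euler scheme for (19), with step $\nu T$ and local error $O(\nu^2)$. It converges to such an orbit as $\nu\to0$. ∎

## V. Harmonic $K(t)$: stable solitons with negative slope

Take $f=ae^{iK(t)x}$ with $K=k\sin\omega t$ and $\varepsilon=a$. Then $F_0$ is the Bessel function $J_n(kx)$, and

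$$V=4b\theta+2G(q)\sin\theta,\qquad G(q)=\int J_n(kx)\,\mathrm{sech}(x-q)\,dx .$$

Critical points satisfy $G\cos\theta=-2b$ and $G'\sin\theta=0$. If $G'\neq0$, the eigenvalues of $\mathsf M$ are $\pm2iG'$, and the state is unstable. If $G'=0$, then

$$\mathsf M=2\sin\theta_*\,\mathrm{diag}(G,G'').$$

Apart from the degenerate and resonant cases, stable locking thus occurs precisely at local minima of $|G|$ with $|G|>2b$, on the branch $G\sin\theta_*>0$.

Such points exist. For $n=2$ the function $G$ is even, and $J_2(y)=y^2/8+O(y^4)$ gives

$$G(0)=\frac{\pi^3k^2}{32}+O(k^4),\qquad G''(0)=\frac{\pi k^2}{4}+O(k^4).$$

As $k\to0$ the ratio of the eigenvalues tends to $\pi^2/8$, which is neither $1$ nor $4$.

**Theorem 4.** *Let $\omega>0$ with $1/\omega\notin\mathbb Z$, and let $\delta=2\omega-1$, $n=2$. Fix a sufficiently small $k>0$ and $0<b<G(0)/2$, and set $\beta=ab$. Start Eq. (1) from the soliton (2) with*

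$$\eta_0=\tfrac12,\qquad p_0=q_0=0,\qquad\Phi_0=\arccos[-2b/G(0)].$$

*For all sufficiently small $a>0$,*

$$\sup_{t\ge0}\|u(t)-e^{2i\omega t}u(0)\|_\infty\le C\sqrt a .$$

*Nevertheless, the curve $p(v)$ has a section of negative slope in every period, and so does its limit cycle.*

*Proof.* For small $k$, condition (7) and the hypotheses of Theorem 2(i) hold with $q_*=0$ and $\theta_*=\Phi_0$. Since $d(\lambda_0)=0$, the bound follows from (9).

Along the CC orbit, $d$ and the derivatives $\dot\eta,\dot p,\dot q,\dot\theta$ tend to zero with $a$, uniformly in $t$. Hence

$$A=\tfrac\pi2K(t)+o(1),\qquad B=\theta_*-n\omega t+K(t)q_*+o(1),$$

and these relations may be differentiated once. At time $t=lT+s$, Eq. (4) gives

$$\frac{\dot p}{a}=-\pi k\omega s\cos\theta_*+O(s^2)+o(1),\qquad\frac{\dot v}{a}=\frac{\pi^3}{4}k\omega\sin\theta_*+O(s)+o(1).$$

Therefore

$$\frac{dp}{dv}=-\frac{4s}{\pi^2}\cot\theta_*+O(s^2)+o(1).$$

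Both $\cos\theta_*$ and $\sin\theta_*$ are nonzero. So the slope is negative on an interval of $s$ that depends on neither $l$ nor $a$. The same argument applies to the periodic orbit. ∎

The slope calculation applies to every initial condition in Theorem 2(i), and to any $n$ and $q_*$. For harmonic driving, the slope criterion thus predicts instability for *every* soliton that Theorem 2 proves stable.

## VI. Summary

A negative-slope section of $p(v)$ is not sufficient for instability. Theorem 4 shows this with the force and initial data of Ref. [1], for solitons of order-one amplitude. The failure cannot be attributed to the CC approximation, which is accurate for all time in this regime.

Two proved criteria take its place.

1. For periodic $K(t)$ with weak driving and damping, the eigenvalues of $\mathsf M$ decide the stability of locked solitons, apart from degenerate and resonant cases.
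2. For constant $K$ without damping, the conditions $E-2\xi\mathcal P<E_\xi$ and $\|w(0)\|_\infty>\rho_\xi$ exclude decay.

These results have limits. Theorem 2 takes $a$ small at fixed $\omega$, so it makes no claim about the particular values simulated in Ref. [1]. Its instability statement concerns departure from the locked state, and we do not prove that any soliton decays. Theorem 1 controls only the peak, and it requires the background to be present initially. We have not decided the narrower conjectures in which $K$ is constant, $\beta=0$ and the background is initially absent.

## Appendix A: Linear estimates

The first bound in (10) follows from $\|U(t)\|_{H^1\to H^1}=e^{-\beta t}$. The first bound in (11) follows from

$$\|U(t)h\|_{W^{1,\infty}}\lesssim t^{-1/2}e^{-\beta t}\|h\|_{W^{1,1}} .$$

For $z=\mathcal IS$ with $S$ continuous in $H^1$,

$$\tfrac{d}{dt}\|z\|_{H^1}^2+2\beta\|z\|_{H^1}^2=2\,\mathrm{Re}(S,z)_{H^1}.$$

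The right side is bounded by a multiple of $\|S\|_+\|z\|_-$, and also of $\|S\|_{W^{1,1}}\|z\|_{W^{1,\infty}}$. This proves the second bounds in (10) and (11).

For (12), note that $e^{-iT}\ne1$ by (7). Choose a smooth compactly supported Fourier cutoff $\chi(\xi)$, equal to $1$ near $0$, such that $e^{-iT(1+\xi^2)}\ne1$ on its support.

Away from $\xi=0$ the phase $t\xi^2$ is nonstationary. Two integrations by parts in $\int e^{-it\xi^2}(1-\chi)\hat h_1\overline{\hat h_2}\,d\xi$, with $\hat h_1,\hat h_2\in H^2$, give

$$\|(1-\chi)U(t)h\|_-\lesssim(1+t)^{-2}\|h\|_+ .$$

Hence $[(1-\chi)z]_-\lesssim[S]_+$.

For the low frequencies, extend $S$ and $z$ by zero to $t<0$. Then

$$[1-U(T)]\,z(t)=\int_{t-T}^tU(t-s)S(s)\,ds-U(T)\,\mathcal I[S-S(\cdot-T)](t).$$

By the dispersive estimate, both the integral and $\mathcal I[S-S(\cdot-T)]$ are bounded in $W^{1,\infty}$ by the right side of (12). In the latter, the interval $[0,T]$ contributes $O([S]_+)$.

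The multipliers $\chi/[1-U(T)]$ and $\chi U(T)/[1-U(T)]$ have smooth compactly supported symbols, uniformly in $\beta$. They are therefore bounded on $W^{1,\infty}$, which proves (12).

## Appendix B: Conjugation to the free equation

Identities of this kind go back to Kaup [13] and to Chang, Gustafson, Nakanishi and Tsai [14]. They are used in the asymptotic stability proofs of Refs. [15,16]. We verify the form needed here.

By translation and phase rotation, take $\phi^\circ=s:=\mathrm{sech}\,x$. Let $\tau=\tanh x$, $\mathsf d=\partial+\tau$, and

$$L_0=1-\partial^2=\mathsf d\mathsf d^*,\qquad L_-=L_0-2s^2=\mathsf d^*\mathsf d,\qquad L_+=L_0-6s^2 .$$

With $Z_1=\mathsf d^2+2s^2$, $Z_2=\mathsf d^2$ and $r=r_1+ir_2$, we have

$$\mathcal Lr=L_-r_2-iL_+r_1,\qquad Zr=L_0^{-1}(Z_1r_1+iZ_2r_2).$$

The operator identity $\mathsf d\,s^2=-s^2\mathsf d^*$ gives $Z_1\mathsf d^*=\mathsf dL_-=L_0\mathsf d$. Multiplying on the right by $\mathsf d$ and by $\mathsf d^*$ yields

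$$Z_1L_-=L_0Z_2,\qquad Z_1Z_2^*=L_0^2 .$$

Next, write the argument of each operator as $sh$ and divide the result by $s$. Then $Z_2$, $Z_1$ and $L_-$ act on $h$ as $\partial^2$, $\partial^2+2s^2$ and $-\partial^2+2\tau\partial$. Both $Z_2L_+$ and $L_0Z_1$ act as

$$h\mapsto-h''''+2\tau h'''-6(s^2)'h'-4(s^2)''h .$$

Thus $Z_2L_+=L_0Z_1$, and $Z\mathcal L=-iL_0Z$.

The kernel of $Z_2$ is spanned by $s$ and $xs$. The kernel of $Z_1$ is spanned by $s\tau$ and $s(1-x\tau)$. Together they give the four tangent vectors. By $Z_1Z_2^*=L_0^2$ and its adjoint, a right inverse of $Z$ is

$$W(z_1+iz_2)=Z_2^*L_0^{-1}z_1+iZ_1^*L_0^{-1}z_2 .$$

The stated bounds on $Z$ and $W$ follow because $L_0^{-1}$ is convolution with $\frac12e^{-|x|}$ and $\partial^2L_0^{-1}=L_0^{-1}-1$.
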